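\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\sH}{\mathsf H}
\newcommand{\sk}{\mathsf k}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\rmm}{\mathrm m}
\newcommand{\bj}{\mathbf j}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
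\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Square-root cancellation on ternary affine quadrics]{Square-root cancellation for integer points on ternary affine quadrics over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count integer points of height at most $T$ on a ternary affine quadric with split stabilizer over a number field of degree $l$. Zhang obtained a smoothed count with an unspecified power saving. We prove that its error is $O(T^{1/2+\theta+\ep})$, where $\theta$ is the archimedean spectral exponent of the lattice. The same bound holds without smoothing, in mean square and for almost every translate. For the standard height we determine the optimal exponent. For each individual orbit of a congruence group the error is $O(T^{1-1/(2l+1)+\ep})$.
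\end{abstract}
\maketitle

\section{Introduction}

The method of Duke--Rudnick--Sarnak \cite{DRS} and Eskin--McMullen \cite{EM} counts integer points on an affine quadric $q=m$ by translating a closed orbit of the stabilizer of a point. If $q$ is ternary and $-m\det q$ is a square, the stabilizer is a split torus and the orbit has infinite volume. Over $\Q$, Oh and Shah \cite{OS} showed that the count then grows like $T\log T$.

Kelmer and Kontorovich \cite{KK18} found a second term and a power saving, which they made explicit in \cite{KK20} for special lattices and rotation invariant norms. On the Ramanujan conjecture, their error exponents are $3/4$ with smoothing and $37/40$ without. Still over $\Q$, a square-root error is known for a particular smooth weight \cite{HKKL}; see also the unpublished work of Oh and Shah reported there. Huang \cite{Huang} recovered the second term by the delta method.

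Zhang \cite{Zhang} treated an arbitrary number field. His Theorem 1.1 concerns the count averaged against a smooth spherical test function, and its error is $O(T^{1-\delta})$ for an unspecified $\delta>0$.\footnote{We read the powers of $T$ in that statement as they appear in its proof, \cite[\S2.2]{Zhang}.} His Appendix C indicates how to remove the smoothing for $\SL_2(\mathcal O_k)$.

In this paper we ask for the true size of the error. For the smoothed count we find the optimal exponent, and the test function need be neither spherical nor smooth. For the unsmoothed count we obtain an explicit exponent in every degree.

The closest results of this strength concern closed geodesics on hyperbolic surfaces, where the orbit is compact. There Good \cite{Good} proved the exponent $2/3$. Voskou \cite{Voskou}, following Chatzakos and Dimakis \cite{CD}, proved the exponent $1/2$ for almost every centre.

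\subsection{Notations}
\begin{itemize}
\item $k$ is a number field of degree $l$, with $l_1$ real and $l_2$ complex places, and $r=l_1+l_2$. The letter $v$ denotes an archimedean place. We put $d_v=[k_v:\R]$, $|t|_v=|t|^{d_v}$, $k_\infty=\prod k_v$ and $\Nm(t)=\prod|t_v|_v$.
\item $s=\sigma+i\tau$ and $\br{\tau}=1+|\tau|$. The small constants $c,\ep>0$ and the large constant $M$ may change from line to line.
\item $\cS_M$ and $\|\cdot\|_{C^M}$ are the sums of the $L^2$ norms and of the sup norms of the derivatives of order at most $M$. On a homogeneous space we differentiate along a fixed basis of the Lie algebra.
\end{itemize}

Let $q$ be a nondegenerate ternary form over $k$, let $-m\det q\in(k^\times)^2$, and let $x$ be a $k$-point of $\mathbf X=\{q=m\}$. Then $x^\perp$ is a hyperbolic plane. So we may identify $\mathrm{SO}_q$ with $\PGL_2$, and $k^3$ with $\mathrm{Sym}^2(k^2)\otimes\det^{-1}$, in such a way that $x=e_1e_2$.

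Let $G=\prod G_v=\PGL_2(k_\infty)$, let $K=\prod K_v$ be its standard maximal compact subgroup, and let $H$ be the diagonal torus. Then $X=\prod X_v=\mathbf X(k_\infty)=G/H$. The map $y=gx\mapsto(y^+,y^-)=([ge_1],[ge_2])$ identifies $X_v$ with the complement of the diagonal in $\mathbb P^1(k_v)^2$. The \emph{standard height}, called $T_g$ in \cite{Zhang}, is
\[
\sH=\prod_v\sH_v,\qquad \sH_v(gx)=\Big(\frac{\|ge_1\|\,\|ge_2\|}{|\det g|}\Big)^{d_v}\ge1 .
\]
A \emph{height} is a product $\Ht=\prod\Ht_v$ such that each $\Ht_v/\sH_v$ extends to a positive smooth function on $\mathbb P^1(k_v)^2$. An example is $\prod\|y_v\|^{d_v}$, for any Euclidean or Hermitian norms on the spaces $k_v^3$.

Let $\Gamma\subset\PGL_2(k)$ be an arithmetic group, for instance the image of an arithmetic subgroup of $\SL_2(k)$. Give $Y=G/\Gamma$ its invariant probability measure. Let $L^2_0(Y)$ be the orthogonal complement of the locally constant functions.

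The complementary series of $G_v$ are induced from $\chi_0|\cdot|_v^{\pm\nu}$, where $\chi_0^2=1$ and $0<\nu<1/2$. Let $\theta$ be the supremum of the $\nu$ occurring in $L^2_0(Y)$ at some place, with $\theta=0$ if none occurs. Then $\theta<1/2$ by \cite[Theorem 1.12]{KM}. For congruence groups $\theta\le7/64$ by \cite{KS,BB}, and the Ramanujan--Selberg conjecture says that $\theta=0$. This is known for $\SL_2(\Z)$.

We normalize the Casimir element $\Omega_v$ to act by $\nu^2-1/4$ on the representation induced from $|\cdot|_v^\nu$. At a complex place we use the holomorphic Casimir element. Implied constants may depend on $k,q,x,\Gamma,\Ht,\ep$ and on fixed compact sets.

\subsection{Counting}
For $z=g\Gamma\in Y$ put
\[
N_T(z)=\#\{y\in g\Gamma x:\ \Ht(y)\le T\}.
\]
The smoothed count of \cite{Zhang} is $\int_Y\varphi N_T$.

\begin{thm}\label{thm:mean}
There are polynomials $P_z$ of degree $r$, depending continuously on $z\in Y$ and with a common positive leading coefficient, such that $E_T(z):=N_T(z)-TP_z(\log T)$ satisfies
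\[
\Big\|\sup_{1\le T'\le T}|E_{T'}|\Big\|_{L^2(\sC)}\ll T^{1/2+\theta+\ep}
\]
for every compact $\sC\subset Y$. In particular:
\begin{enumerate}
\item for every $\varphi\in L^2(Y)$ supported in $\sC$,
\[
\int_Y\varphi N_T=T\int_Y\varphi(z)P_z(\log T)\,dz+O\big(\|\varphi\|_2\,T^{1/2+\theta+\ep}\big);
\]
\item for almost every $z\in Y$ we have $E_T(z)=O_z(T^{1/2+\theta+\ep})$.
\end{enumerate}
\end{thm}

Neither $1/2$ nor the spectral exponent is an artifact of the proof. Consider the $K$-invariant $\phi\in L^2_0(Y)$ with $\Omega_v\phi=(\nu_v^2-1/4)\phi$ for all $v$, where $\nu_v\in[0,1/2)\cup i\R_{\ge0}$. Let $\mathcal A_x$ be the set of those whose regularized period $\cR\phi(x)$, defined in \S\ref{sec:equi}, is nonzero. Let $\theta_x\le\theta$ be the supremum of $\re\nu_v$ over $\phi\in\mathcal A_x$ and all $v$.

\begin{thm}\label{thm:opt}
The set $\mathcal A_x$ is not empty. For $\Ht=\sH$, Theorem \ref{thm:mean} holds with $\theta_x$ in place of $\theta$. For this height and every $\sigma_0<1/2+\theta_x$, there is a $K$-invariant $\varphi\in C_c^\infty(Y)$ such that $\int_Y\varphi E_T$ is not $O(T^{\sigma_0})$.
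\end{thm}

For an individual orbit we prove the following.

\begin{thm}\label{thm:point}
Let $\delta=\frac1{2l+1}$ if $l_1>0$, and $\delta=\frac1{2l}$ if $l_1=0$. Uniformly for $z$ in a compact set,
\[
E_T(z)\ll T^{1-\delta+\ep}+T^{1/2+\theta+\ep}.
\]
\end{thm}

\begin{rmk}
For congruence groups the second term can be dropped, since $39/64<2/3$. The set $\mathbf X(\mathcal O_k)$ is a finite union of orbits of such a group. So the count of all integer points has error $O(T^{1-\delta+\ep})$ unconditionally. For $k=\Q$ the exponent is $2/3$, as in \cite{Good} and in the additive divisor problem \cite{DI}. For imaginary quadratic fields it is $3/4$. One expects Theorem \ref{thm:mean}(2) to hold at every $z$. We do not prove this.
\end{rmk}

\subsection{Equidistribution of infinite homogeneous measures}\label{sec:equi}
Write $a(t)=\mathrm{diag}(t,1)$ and $h_\rho=a(e^{\rho/l},\dots,e^{\rho/l})$. Let $H^{(1)}=\{a(t):\Nm t=1\}$, and let $\mu^0$ be the invariant probability measure on the compact orbit $H^{(1)}\Gamma/\Gamma$. Put $\rmm_{[H]}=\int_\R h_\rho\mu^0\,d\rho$. This is $2l$ times the measure used in \cite{Zhang}.

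\begin{thm}\label{thm:equi}
For $\psi\in C_c^\infty(Y)$ and $y=gx$,
\begin{equation}\label{eq:dec}
\int\psi(gz)\,d\rmm_{[H]}(z)=2\log\sH(y)\int_Y\psi+\sD^+\psi(y^+)+\sD^-\psi(y^-)+\cR\psi(y),
\end{equation}
where $\sD^\pm$ are defined in \eqref{eq:D} and
\[
\cR\psi(y)\ll\cS_M(\psi)\,\sH(y)^{-1/2+\theta+\ep}.
\]
The implied constant does not depend on the support of $\psi$.
\end{thm}

Thus $\cR$ extends by continuity to the smooth vectors of $L^2(Y)$. We call $\cR\phi(x)$ the regularized period of $\phi$.

\subsection{Outline of the paper}
The terms $\sD^\pm$ are Eisenstein series attached to the two ends of the divergent orbit. Once they are subtracted, what remains is an $H$-invariant distribution vector of $L^2_0(Y)$. We bound its spectral measure on windows of unit size. This gives a variance estimate with essentially no loss of derivatives, Theorem \ref{thm:var}, from which all our upper bounds follow.

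We deduce the counting theorems in \S\ref{sec:count} and the equidistribution theorem in \S\ref{sec:osc}. The variance estimate is proved in \S\ref{sec:bdd} and \S\ref{sec:gen}. Appendix \ref{app:main} treats the main term, Appendix \ref{app:local} the local harmonic analysis, and Appendix \ref{app:opt} the optimality.

Several ideas are borrowed. The main terms of \eqref{eq:dec} are those of \cite{KK18,Zhang}. Regularization by Eisenstein series goes back to Zagier \cite{Zagier}; see also \cite{MV}. Bounding periods by positivity and test vectors is the method of Bernstein and Reznikov \cite{BR}. The Plancherel argument in Appendix \ref{app:local} is from \cite[\S6.2]{SV}. The cuspidal operator in Appendix \ref{app:opt} is that of Lindenstrauss and Venkatesh \cite{LV}.

\section{Integer points on ternary affine quadrics}

\subsection{Preliminaries}
Let $u(\alpha)$ and $u^-(\alpha)$ be the upper and lower unipotent matrices with entry $\alpha$. They form groups $U^+$ and $U^-$. Put $P^\pm=H^{(1)}U^\pm$, and let $\mu^\pm$ be the invariant probability measure on the compact orbit $P^\pm\Gamma/\Gamma$. For a function $\psi$ on $Y$ write
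\[
\psi^\star(g)=\int\psi(gz)\,d\mu^\star(z)\quad(\star=0,+,-),\qquad (g\psi)(z)=\psi(g^{-1}z).
\]
Since $\theta<1/2$, smooth vectors of $L_0^2(Y)$ satisfy the mixing estimate $\br{h_\rho\psi_1,\psi_2}\ll e^{-c|\rho|}\cS_M(\psi_1)\cS_M(\psi_2)$; see \cite[\S3]{KM}. We need the thickening argument of \cite{EM} in a form that is uniform in the support.

\begin{lem}\label{lem:horo}
Let $C\subset G$ be compact and let $\pm\rho\ge0$.
\begin{enumerate}
\item For $\Phi\ge0$ we have $\int_C\Phi^\pm(gh_\rho)\,dg\ll\int_Y\Phi$.
\item For $\psi\in C_c^\infty(Y)$ and $g\in C$ we have $\psi^\pm(gh_\rho)=\int_Y\psi+O(e^{-c|\rho|}\cS_M(\psi))$.
\item For such $\psi$ and smooth $f$ supported in $C$,
\[
\int_G f(g)\Big(\psi^\pm(gh_\rho)-\int_Y\psi\Big)dg\ll e^{-c|\rho|}\|f\|_{C^M}\|\psi\|_2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Take the sign $+$ and put $B^-=HU^-$. The action map $B^-\times P^+\Gamma/\Gamma\to Y$ is a submersion. So for $0\le\eta\in C_c^\infty(B^-)$ the measure $\eta*\mu^+$ has a smooth density of compact support. Hence
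\begin{equation}\label{eq:thick}
\int\eta(b)\,\Phi^+(gb)\,db\ll_\eta\int_Y\Phi\qquad\text{uniformly in }g\in G .
\end{equation}
For $\rho\ge0$, conjugation by $h_\rho$ does not expand $B^-$. Apply \eqref{eq:thick} to $gh_\rho$, write $h_\rho b=b'h_\rho$, and integrate $g$ over a larger compact set. This gives (1).

Apply (1) to the squares of the derivatives of $\psi$. By Sobolev's inequality, $g\mapsto\psi^+(gh_\rho)$ has $C^1$ norm $O(\cS_M(\psi))$ on compact sets. If $\eta$ is a probability density at scale $\delta_0$ around the identity, it follows that
\[
\psi^+(gh_\rho)=\int\psi(gh_\rho z)\,d(\eta*\mu^+)(z)+O(\delta_0\cS_M(\psi)).
\]
Since $H^{(1)}$ meets every component of $G$, the locally constant part of $\eta*\mu^+$ is $1$. By mixing, the integral is $\int_Y\psi+O(\delta_0^{-M}e^{-c\rho}\cS_M(\psi))$. Optimizing $\delta_0$ gives (2). For (3), apply (2) to $\int f(g)\,g^{-1}\psi\,dg$.
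\end{proof}

As $\rho\to\mp\infty$, the set $h_\rho P^\pm\Gamma/\Gamma$ leaves every compact set. By this and Lemma \ref{lem:horo}(2), the following integrals converge for $\psi\in C_c^\infty(Y)$ and $\sk\in K$:
\begin{align}
\cR\psi(gx)&=\int_\R\Psi(gh_\rho)\,d\rho,\qquad \Psi:=\psi^0-\psi^+-\psi^-+\int_Y\psi,\label{eq:R}\\
\sD^\pm\psi(\sk x^\pm)&=\int_\R\Big(\psi^\pm(\sk h_\rho)-\mathbf 1_{\pm\rho>0}\int_Y\psi\Big)d\rho .\label{eq:D}
\end{align}
The function $\cR\psi$ is well defined on $X$, and $\cR$ commutes with $G$.

Write $g\in Kh_{\rho_\pm}P^\pm$. Then $\rho_+-\rho_-=2\log\sH(gx)$, and this is also the integral over $\rho$ of $\mathbf 1_{\rho+\rho_+>0}+\mathbf 1_{\rho+\rho_-<0}-1$. This proves the identity \eqref{eq:dec}.

For $F\in C_c(X)$ put $\Theta F(g\Gamma)=\sum_{y\in\Gamma x}F(gy)$. With the quotient measure on $X$, unfolding gives
\begin{equation}\label{eq:unfold}
\int_Y\psi\,\Theta F=\int_XF(gx)\int\psi(gz)\,d\rmm_{[H]}(z)\,d(gx).
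\end{equation}

We use two systems of coordinates on $X_v$. At the point $\sk u(\alpha)x$, the measure is a multiple of $d\sk\,d\alpha$, and $\sH_v=(1+|\alpha|^2)^{d_v/2}$. So $\{\sH_v\le T\}$ has volume $O(T)$.

Next, let $y(\alpha,t)=u(\alpha)a(t)y(0,1)$ be the point with $y^\pm=\alpha\pm t$. Here the measure is a multiple of $|t|_v^{-2}d\alpha\,dt$, and
\begin{equation}\label{eq:cas}
\Omega_v=t^2(\partial_t^2-\partial_\alpha^2),
\end{equation}
with holomorphic derivatives if $v$ is complex. Put $y_L=y(0,1/L)$ for $L\ge1$. Every $K_v$-orbit contains some $y_L$, and $\sH_v(y_L)\asymp L^{d_v}$.

The central estimate is the following. Put $\lambda(s)=s(s-1)$.

\begin{thm}\label{thm:var}
There is a continuous $G$-equivariant linear map $\cP:C_c^\infty(X)\to L^2_0(Y)$ with $\int_Y\psi\,\cP F=\int_XF\,\cR\psi$ for all $\psi\in C_c^\infty(Y)$. There are seminorms $\cN_v^{\rm t},\cN_v^{\rm e}$ on $C_c^\infty(X_v)$ such that
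\[
\|\cP(\otimes_vF_v)\|_2\ll\prod_v\big(\cN^{\rm t}_v(F_v)+\cN^{\rm e}_v(F_v)\big).
\]
If $F$ is supported in $\{\sH_v\le T\}$ and $Q\ge T\ge2$, they satisfy:
\begin{enumerate}
\item $\cN^{\rm t}_v(F)\ll Q^\ep\|F\|_2+Q^{-1}\|F\|_{C^4}$;
\item $\cN^{\rm e}_v(F)\ll T^{\theta+\ep}\|F\|_2$;
\item $\cN^{\rm e}_v(F)\ll\tau^{-2}\cN_v^{\rm e}\big((\Omega_v-\lambda(i\tau))F\big)$ for $|\tau|\ge1$.
\end{enumerate}
\end{thm}

It implies an equidistribution statement for oscillating test functions. Given $\tau\in\R$ and $L_v\ge1$, put
\[
T=\prod_vL_v^{d_v},\qquad y=(y_{L_v})_v,\qquad\kappa_v=1+|\tau|/L_v .
\]
Let $\mathbb B$ be the set of $\zeta=(\zeta_v',\zeta_v'')_v\in k_\infty^2$ with all $|\zeta_v'|,|\zeta_v''|<1/2$. For $\zeta\in\mathbb B$ put $\alpha_v=\zeta_v'/\br\tau$, $t_v=1+\zeta_v''/\kappa_v$ and $b(\zeta)=u(\alpha)a(t)$.

\begin{prop}\label{prop:osc}
Let $M$ be large in terms of $l$, and let $\psi\in C_c^\infty(Y)$. Suppose that the map $\zeta\mapsto\Nm(t)^{-i\tau}b(\zeta)\psi$ from $\mathbb B$ to $L^2(Y)$ has $C^M$ norm at most $1$. Then
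\[
\cR\psi(y)\ll(T\br\tau)^\ep\,T^{-1/2}\Big(\prod_v(\br\tau\kappa_v)^{d_v/2}+T^\theta\Big).
\]
\end{prop}

Theorem \ref{thm:equi} is the case $\tau=0$, applied to the $K$-translates of $\psi$.

Finally we describe the main term. Fix a nonnegative $w\in C_c^\infty((1/2,2))$ with $\sum_{j\in\Z}w(2^{-j}\,\cdot)=1$. For $\bj\in\Z_{\ge0}^r$ put
\[
T_\bj=\prod_v2^{j_v},\qquad F_{\bj,s}=\prod_vw(2^{-j_v}\sH_v)\Ht_v^{-s}.
\]
Let $\cM=\Theta-\cP$. The next proposition is proved in Appendix \ref{app:main}.

\begin{prop}\label{prop:main}
For $\sigma>1$ the series $Z_1(s)=\sum_\bj\cM F_{\bj,s}$ converges absolutely in $C(\sC)$, with a majorant of polynomial growth in $\tau$. It continues meromorphically to $\sigma>1/2$. Its only pole there is at $s=1$, of order $r+1$, and the leading coefficient is a positive constant function. For $1/2+\ep\le\sigma\le2$ and $|\tau|\ge1$ we have $Z_1(s)\ll\log\br\tau$.
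\end{prop}

\subsection{From equidistribution to counting}\label{sec:count}
We prove Theorems \ref{thm:mean} and \ref{thm:point}, assuming the three statements above. Define $P_z$ by
\[
TP_z(\log T)=\operatorname*{Res}_{s=1}Z_1(s)(z)\,T^s/s .
\]

Let $V\ge2$. Let $\phi$ be a smooth majorant or minorant of $\mathbf 1_{(0,1]}$ that agrees with it outside $[1-1/V,1+1/V]$ and has $\phi^{(n)}\ll_n V^n$. Its Mellin transform is $\tilde\phi(s)=1/s+O(1/V)$ near $s=1$. Moreover
\[
\tilde\phi(s)\ll_A|s|^{-1}(1+|s|/V)^{-A}\qquad(1/2\le\sigma\le2).
\]
Put $F_T=\phi(\Ht/T)$. Then $N_T$ lies between the two choices of $\Theta F_T=\cM F_T+\cP F_T$. We have
\begin{equation}\label{eq:mellin}
F_T=\sum_\bj F_{\bj,0}F_T,\qquad F_{\bj,0}F_T=\frac1{2\pi i}\int_{(\sigma)}\tilde\phi(s)T^sF_{\bj,s}\,ds .
\end{equation}
Apply $\cM$ with $\sigma=2$, and move the contour to $\sigma=1/2+\ep$. For $T\ge1$ and $z\in\sC$ this gives
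\begin{equation}\label{eq:MT}
\cM F_T(z)=TP_z(\log T)+O(T^{1+\ep}V^{-1}+T^{1/2+\ep}V^\ep).
\end{equation}

\subsubsection{Proof of Theorem \ref{thm:mean}}
All derivatives of positive order of $\log\Ht_v$ and $\log\sH_v$ are bounded, because they extend smoothly to $\mathbb P^1(k_v)^2$. So the $v$-th factor of $F_{\bj,s}$ has $L^2$ norm $O(2^{j_v(1/2-\sigma)})$ and $C^4$ norm $O(\br\tau^42^{-j_v\sigma})$. Theorem \ref{thm:var} with $Q=2^{j_v+1}\br\tau^4$ gives
\[
\|\cP F_{\bj,s}\|_2\ll\br\tau^\ep\,T_\bj^{1/2+\theta+\ep-\sigma}.
\]
Thus $Z_0(s)=\sum_\bj\cP F_{\bj,s}$ is a holomorphic $L^2$-valued function on $\sigma>1/2+\theta$. Its norm is $O(\br\tau^\ep)$ on each vertical line. By \eqref{eq:mellin} and Minkowski's inequality,
\[
\Big\|\sup_{1\le T'\le T}|\cP F_{T'}|\Big\|_2\le T^\sigma\int_\R|\tilde\phi(s)|\,\|Z_0(s)\|_2\,d\tau\ll T^\sigma V^\ep .
\]
Take $V=T$ and use \eqref{eq:MT}. This proves the main assertion. Part (1) follows by Cauchy--Schwarz. Part (2) follows from Chebyshev's inequality and the Borel--Cantelli lemma along $T=2^n$. \qed

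\subsubsection{Proof of Theorem \ref{thm:point}}
Define $L_v$ by $L_v^{d_v}=2^{j_v}$. We claim that, for $z\in\sC$ and $0\le\sigma\le1$,
\begin{equation}\label{eq:pt}
\cP F_{\bj,s}(z)\ll(T_\bj\br\tau)^\ep\,T_\bj^{1/2-\sigma}\Big(\prod_v(\br\tau\kappa_v)^{d_v/2}+T_\bj^\theta\Big).
\end{equation}

We first lift the $v$-th factor $F_v$ of $F_{\bj,s}$ to $G_v$. Write $L=L_v$ and $d=d_v$. The stabilizer $H_L$ of $y_L$ consists of the matrices $\left(\begin{smallmatrix}1&\xi/L^2\\ \xi&1\end{smallmatrix}\right)$ with $\xi\in\mathbb P^1(k_v)\setminus\{\pm L\}$. Its Haar measure, transported from $H$, is a fixed multiple of $L^{-d}|1-\xi^2/L^2|_v^{-1}d\xi$. So $H_L$ meets a fixed compact neighbourhood of the identity in measure $\asymp L^{-d}$.

The support of $F_v$ lies in $Cy_L$ for a fixed compact set $C$. Fix $0\le\eta\in C_c^\infty(G_v)$ equal to $1$ near $C$, and put
\[
D(gy_L)=L^d\int_{H_L}\eta(gh)\,dh,\qquad f_v(g)=\eta(g)\,\frac{F_v(gy_L)}{D(gy_L)} .
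\]
Then $D\gg1$ on $Cy_L$, and $D$ and all its derivatives are $O(1)$. Therefore
\[
f_v(g)=L^{-d\sigma}f^\circ(g)\Ht_v(gy_L)^{-i\tau},
\]
with $f^\circ$ in a bounded subset of $C_c^\infty(G_v)$.

We can write $\Ht_v(g\,y(0,t))=|t|_v^{-1}\beta(g,t)$, with $\beta$ smooth and positive on all of $G_v\times k_v$. Hence
\[
|t|_v^{-i\tau}f_v(gu(\alpha)a(t))=L^{-ds}f^\circ(gu(\alpha)a(t))\,\beta(gu(\alpha),t/L)^{-i\tau}.
\]
In the variables $\zeta_v',\zeta_v''$, this function and all its derivatives are $O(L^{-d\sigma})$.

Let $f=\prod f_v$. By construction, the image of $T_\bj f(g)\,dg$ under $g\mapsto gy$ has density $F_{\bj,s}$. For $\psi'\in C_c^\infty(Y)$ we therefore have
\[
\int_Y\psi'\,\cP F_{\bj,s}=T_\bj\,\cR\Big(\int f(g)\,g^{-1}\psi'\,dg\Big)(y).
\]
Folding the inner integral gives
\[
\cP F_{\bj,s}(g_0\Gamma)=T_\bj\,\cR\psi(y),\qquad\psi(g\Gamma)=\sum_{\gamma\in\Gamma}f(g_0\gamma g^{-1}).
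\]
Replacing $\psi$ by $b\psi$ replaces $f$ by $f(\cdot\,b)$. For $g_0$ in a compact set, the sum has boundedly many nonzero terms. So Proposition \ref{prop:osc} applies to a fixed multiple of $T_\bj^\sigma\psi$, and \eqref{eq:pt} follows.

Now take $V=T^\delta\le T^{1/l}$, with $T$ large. There are $O((\log T)^r)$ nonzero terms in \eqref{eq:mellin}. If $T_\bj\le cT$, then $F_{\bj,0}F_T=F_{\bj,0}$, and \eqref{eq:pt} gives $O(T^{1/2+\theta+\ep})$.

Otherwise $T_\bj\asymp T$, so some place has $L_v\gg T^{1/l}\ge V$. At this place $\kappa_v\ll1+|\tau|/V$. At the others we use $\kappa_v\le\br\tau$. With $d_0=\min d_v$, the product in \eqref{eq:pt} is $O(\br\tau^{l-d_0/2}(1+|\tau|/V))$. Integrating on $\sigma=1$ gives
\[
\cP F_T(z)\ll T^{1/2+\ep}V^{l-d_0/2}+T^{1/2+\theta+\ep}.
\]
Since $\delta=1/(2l+2-d_0)$, the first term is $T^{1+\ep}/V$. Together with \eqref{eq:MT}, this proves the theorem. \qed

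\subsection{From variance to equidistribution}\label{sec:osc}
We prove Proposition \ref{prop:osc}, assuming Theorem \ref{thm:var}. Fix a real $\eta=\prod\eta_v\in C_c^\infty(\mathbb B)$ with $\int\eta^2=1$. By equivariance,
\[
\cR\psi(y)=\int\eta(\zeta)^2\,\cR(b(\zeta)\psi)(b(\zeta)y)\,d\zeta .
\]
On the unit cube centred at $0$, expand
\[
\eta(\zeta)\Nm(t)^{-i\tau}b(\zeta)\psi=\sum_{n\in\Z^{2l}}\psi_ne^{2\pi in\cdot\zeta}.
\]
The series converges in $C_c^\infty(Y)$, and $\|\psi_n\|_2\ll\br n^{-M}$. Changing variables gives $\cR\psi(y)=\sum_n\int_Y\psi_n\,\cP(\otimes_vF_{n,v})$. Dropping the index $v$, we have
\begin{equation}\label{eq:Fn}
F_n(y(\alpha,t/L))=A^2\,|t|_v^{i\tau}\,\omega\big(\br\tau\alpha,\kappa(t-1)\big),\qquad A=(\br\tau\kappa/L)^{d/2}.
\end{equation}
Here $\omega$ is supported in the support of $\eta_v$, and $\|\omega\|_{C^j}\ll\br n^j$.

It follows that $\|F_n\|_2\ll A$ and $\|F_n\|_{C^4}\ll\br\tau^8\br n^4$. Theorem \ref{thm:var}(1), with $Q\asymp(L\br\tau)^8$, gives
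\[
\cN^{\rm t}(F_n)\ll\br n^4(L\br\tau)^\ep A .
\]

By \eqref{eq:cas}, the operator $\Omega-\lambda(i\tau)$ acts on the last factor of \eqref{eq:Fn} as
\[
2i\tau\,t\partial_t+t^2\partial_t^2-L^{-2}t^2\partial_\alpha^2 .
\]
The result is $\br\tau\kappa$ times a function of the same form, with a loss of two derivatives of $\omega$. Note that $\kappa/\br\tau\le\br\tau^{-1}+L^{-1}$ and $d\theta<1$. For $|\tau|\ge1$, apply Theorem \ref{thm:var}(3) $l$ times and then Theorem \ref{thm:var}(2). This gives
\[
\cN^{\rm e}(F_n)\ll\br n^{2l}L^{d\theta+\ep}(\br\tau^{-1}+L^{-1})^lA\ll\br n^{2l}L^\ep(1+L^{d\theta}\br\tau^{-l})A .
\]
For $|\tau|\le1$ the last bound follows from Theorem \ref{thm:var}(2) alone.

Multiply over $v$, use $\prod(\br\tau\kappa_v)^{d_v/2}\le\br\tau^l$, and sum over $n$. This proves the proposition. \qed

\subsection{The variance: bounded supports}\label{sec:bdd}

\begin{prop}\label{prop:bdd}
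The map $\cP$ of Theorem \ref{thm:var} exists. For $F$ supported in a fixed compact set and all $R\ge1$,
\[
\|\cP F\|_2\ll R\|F\|_2+e^{-cR}\|F\|_{C^M}.
\]
\end{prop}

\begin{proof}
By equivariance and a partition of unity, we may assume that $F$ is supported near $x$. There $G\to X$ has two smooth sections, $s^+(y)\in U^-U^+$ and $s^-(y)\in U^+U^-$. They differ by a bounded element of $H$.

Fix $0\le\varpi\in C_c^\infty((-1,1))$ with $\sum_j\varpi(\cdot-j)=1$. By \eqref{eq:R}, $\cR\psi(y)$ is the sum over $j\ge1$ and over both signs of
\begin{equation}\label{eq:piece}
\int\varpi(\rho\pm j)\,\Psi(s^\pm(y)h_\rho)\,d\rho,
\end{equation}
plus one integral of $\Psi(s^+(y)h_\rho)$ against a bounded weight of bounded support. For compact $C\subset G$ we have $\|\Psi\|_{L^2(C)}\ll\|\psi\|_2$. So the last integral pairs with $F$ to give $O(\|F\|_2\|\psi\|_2)$.

We claim that the pairing of \eqref{eq:piece} with $F$ is
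\begin{equation}\label{eq:claim}
\ll\|\psi\|_2\min\big(\|F\|_2,\,e^{-cj}\|F\|_{C^M}\big).
\end{equation}
Summing over $j$ then defines $\cP F\in L^2(Y)$ and gives the stated bound. Each piece is a bounded functional on $L^2(Y)$, given by the same formula. It kills locally constant $\psi$, since then $\Psi=0$. Hence $\cP F\in L^2_0(Y)$.

By symmetry it suffices to prove \eqref{eq:claim} for the upper sign. The function $\psi^-$ is right $H^{(1)}$-invariant, so we may thicken the integral over $(y,\rho)$ to an integral over $G$. For the part $\int_Y\psi-\psi^-$ of $\Psi$, the two bounds then follow from Lemma \ref{lem:horo}(1) with $\Phi=|\psi|^2$ and from Lemma \ref{lem:horo}(3).

It remains to treat $\psi^0-\psi^+$. Let $\Lambda=\{\alpha:u(\alpha)\in\Gamma\}$, and let $\Lambda^*\subset k$ be its dual for the trace form. Expand
\[
\psi(gu(\alpha)\Gamma)=\sum_{n\in\Lambda^*}\psi_n(g)e^{2\pi i\tr(n\alpha)}.
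\]
Write $s^+(y)=u^-(\alpha')u(\alpha)$. In these coordinates the measure on $X$ is a multiple of $d\alpha'd\alpha$. Unfold $\mu^0$ with a smooth partition of unity on $H^{(1)}$. Our part of \eqref{eq:piece} becomes
\[
I(\alpha',\alpha)=\sum_{n\ne0}\int_{k_\infty^\times}\varpi_j(t)\,\psi_n(u^-(\alpha')a(t))\,e^{2\pi i\tr(n\alpha/t)}\,d^\times t .
\]
Here $\varpi_j$ is bounded and is supported where $|t_v|\asymp e^{-j/l}$ for all $v$.

Substitute $\xi=n/t$. Up to a constant, the Fourier transform of $I$ in $\alpha$ is
\[
\hat I(\alpha',\xi)=\Nm(\xi)^{-1}\sum_{n\ne0}\varpi_j(n/\xi)\,\psi_n(u^-(\alpha')a(n/\xi)).
\]
The $n$ that occur lie in a box of volume $\asymp e^{-j}\Nm\xi$. Nonzero elements of $\Lambda^*$ have norm $\gg1$. This has two consequences. First, $\hat I$ vanishes unless $\Nm\xi\gg e^j$. Second, the sum has $O(e^{-j}\Nm\xi)$ terms, because a box of small volume contains at most one point of $\Lambda^*$.

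By Cauchy--Schwarz and Parseval,
\begin{align*}
\int_{|\alpha'|\le1}\int|\hat I|^2\,d\xi\,d\alpha'
&\ll e^{-j}\int_{|\alpha'|\le1}\int|\varpi_j(t)|^2\sum_n|\psi_n(u^-(\alpha')a(t))|^2\,d^\times t\,d\alpha'\\
&\ll e^{-j}\int_{|\alpha'|\le1}\int_{-1}^1(|\psi|^2)^+(u^-(\alpha')h_{\rho-j})\,d\rho\,d\alpha'.
\end{align*}
We have $u^-(\alpha')h_{-j}=h_{-j}u^-(e^{-j/l}\alpha')$, and this substitution absorbs the factor $e^{-j}$. By \eqref{eq:thick}, the last expression is $O(\|\psi\|_2^2)$. Since $\hat I$ is supported in $|\xi|\gg e^{j/l}$, Plancherel's formula in $\alpha$ gives \eqref{eq:claim}.
\end{proof}

\subsection{The variance: the general case}\label{sec:gen}
Let $\pi$ be an infinite-dimensional irreducible unitary representation of $G_v$. The continuous functionals on $\pi^\infty$ that are invariant under the diagonal torus form a space of dimension at most one \cite{AGS}. By Frobenius reciprocity, the same holds for the continuous equivariant maps $C_c^\infty(X_v)\to\pi$.

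In Appendix \ref{app:local} we choose a nonzero such map $\cL_\pi$, put $J_\pi(F)=\|\cL_\pi F\|^2$, and prove the following.

\begin{prop}\label{prop:local}
The tempered representations of $G_v$ can be covered by countably many \emph{windows} $W$, with sizes $\br W\ge1$. The complementary series with $\nu\le\theta$ can be covered by at most two \emph{exceptional} windows, of size $1$. These have the following properties.
\begin{enumerate}
\item For each $W$ there is a smooth $F_W$, supported in a fixed compact set, with $\|F_W\|_2\ll1$, $\|F_W\|_{C^M}\ll_M\br W^{M+1}$, and $J_\pi(F_W)\gg\br W^{-d_v}$ for all $\pi\in W$.
\item Parts (1)--(3) of Theorem \ref{thm:var} hold for the seminorms given by
\begin{align*}
\cN^{\rm t}_v(F)^2&=\sum_{W\ \rm tempered}\br W^{d_v}\log^2(2\br W)\sup_{\pi\in W}J_\pi(F),\\
\cN^{\rm e}_v(F)^2&=\sum_{W\ \rm exceptional}\ \sup_{\pi\in W}J_\pi(F).
\end{align*}
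\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Decompose $L^2_0(Y)$ as a direct integral of multiples of irreducible representations $\pi=\otimes\pi_v$. By the spectral gap, for almost every $\pi$ each $\pi_v$ lies in a window.

The space $C_c^\infty(X)$ is nuclear. So, by the Gelfand--Kostyuchenko theorem \cite[\S1]{Bernstein}, $\cP$ is the direct integral of continuous equivariant maps into the fibres. Apply multiplicity one at each place in turn. On pure tensors, every coordinate of such a map is then a multiple of $\otimes\cL_{\pi_v}$. Hence there is a positive measure $\Sigma$ with
\begin{equation}\label{eq:spec}
\|\cP(\otimes F_v)\|_2^2=\int\prod_vJ_{\pi_v}(F_v)\,d\Sigma(\pi).
\end{equation}

Take $F_v=F_{W_v}$. Bound the left side by Proposition \ref{prop:bdd}, with $R$ a large multiple of $\log(2\prod\br{W_v})$. By positivity,
\[
\Sigma\Big(\prod_vW_v\Big)\ll\prod_v\br{W_v}^{d_v}\log^2(2\br{W_v}).
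\]
For general $F_v$, split \eqref{eq:spec} into products of windows and insert this bound.
\end{proof}

\appendix

\section{Volume asymptotics and Eisenstein series}\label{app:main}

We give $\mathbb P^1(k_\infty)$ its $K$-invariant probability measure.

\begin{lem}\label{lem:eis}
For smooth $\phi$ on $\mathbb P^1(k_\infty)$, there are continuous functions $\cE^\pm\phi$ on $Y$ with $\int_Y\psi\,\cE^\pm\phi=\int\phi\,\sD^\pm\psi$ for all $\psi\in C_c^\infty(Y)$. On $\sC$, for all $R\ge1$,
\[
\cE^\pm\phi\ll R\|\phi\|_\infty+e^{-cR}\|\phi\|_{C^M}.
\]
\end{lem}

\begin{proof}
Take the sign $+$, and insert $1=\sum_j\varpi(\rho-j)$ in \eqref{eq:D}. Choose $f\in C_c^\infty(G)$ such that $f\,dg$ projects to $\phi(\sk x^+)\varpi(\rho)\,d\sk\,d\rho$ on $G/P^+$. We may take $f$ with fixed support and with $\|f\|_{C^n}\ll\|\phi\|_{C^n}$ for all $n\ge0$.

Let $\vartheta_j$ be the smooth density of $f*h_j\mu^+$. Up to a fixed multiple of $\int\phi$, the required function is
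\[
\sum_{j\in\Z}\Big(\vartheta_j-\mathbf 1_{j>0}\int\phi\Big).
\]
On $\sC$ the terms with $j<-j_0(\sC)$ vanish. By Lemma \ref{lem:horo}(1) and duality, the others are $O(\|\phi\|_\infty)$.

For $j>0$, apply Lemma \ref{lem:horo}(3) to $f$ and its derivatives. It bounds any fixed Sobolev norm of the $j$-th term by $O(e^{-cj}\|\phi\|_{C^M})$. Sobolev's inequality gives the same bound pointwise on $\sC$. Now sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $F_\pm$ be the density of the image of $F(y)\,dy$ under $y\mapsto y^\pm$. By \eqref{eq:dec} and \eqref{eq:unfold},
\begin{equation}\label{eq:M}
\cM F=2\int_XF\log\sH+\cE^+F_++\cE^-F_- .
\end{equation}
We have $\|(F_{\bj,s})_\pm\|_{C^M}\ll\br\tau^MT_\bj^{1-\sigma}$. So for $\sigma>1$ the series converges as claimed, and $Z_1(s)$ is given by \eqref{eq:M} with $F=\Ht^{-s}$.

Up to a constant, $(\Ht^{-s})_+(\sk x^+)$ is the product over $v$ of
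\[
\int_{k_v}\Ht_v(\sk u(\alpha)x)^{-s}\,d\alpha .
\]
Split this integral smoothly at a large value of $|\alpha|$. The bounded part is entire. Its derivatives of order $n\ge0$ in $\sk$ are $O(\br\tau^n)$ in vertical strips.

In the other part, use polar coordinates for $1/\alpha$. The quantity $t=\Ht_v^{-1/d_v}$ is $|1/\alpha|$ times a positive smooth function of $(\sk,1/\alpha)$. So we may take $t$ as the radial variable. This part becomes
\[
\int_0^\infty t^{d_v(s-1)-1}\omega(\sk,t)\,dt=\frac{-1}{d_v(s-1)}\int_0^\infty t^{d_v(s-1)}\partial_t\omega(\sk,t)\,dt .
\]
Here $\omega\in C_c^\infty(K_v\times[0,\infty))$ does not depend on $s$, and $\omega(\sk,0)>0$. The last integral is holomorphic for $\sigma>1/2$. It is bounded for $1/2+\ep\le\sigma\le2$, together with its derivatives in $\sk$.

So each local factor has just one pole in $\sigma>1/2$. It is simple, lies at $s=1$, and has positive residue. The same holds for the sign $-$.

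Since $\log\sH_v+d_v\log t$ is smooth, inserting $\log\sH_v$ produces a double pole with positive leading coefficient, with the same bounds. Thus the first term of \eqref{eq:M}, which is constant on $Y$, has a pole of order $r+1$. The other two terms have poles of order at most $r$. Lemma \ref{lem:eis} with $R\asymp\log\br\tau$ gives the bound on vertical lines.
\end{proof}

\section{Harmonic analysis on the local quadric}\label{app:local}

We prove Proposition \ref{prop:local}. Fix $v$ and write $d=d_v$. The infinite-dimensional irreducible unitary representations of $G_v$ are the unitary principal series, the complementary series and, if $v$ is real, the discrete series $D_n$ of weight $2n$ for $n\ge1$. See \cite{Knapp} for these and for the Plancherel formula.

\subsection{The transforms}
For $y=gx$ and $\xi\in k_v^2$, put $y[\xi]=\det(\xi,ge_1)\det(\xi,ge_2)/\det g$. For a character $\chi$ of $k_v^\times$, put $\tilde\chi=\chi|\cdot|_v^{-1/2}$ and
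\[
\cL_\chi F(\xi)=\int_{X_v}F(y)\,\tilde\chi(y[\xi])\,dy .
\]
This is an equivariant map into the induced representation $\pi_\chi$. Here $\pi_\chi$ is realized on the functions with $\phi(t\xi)=\tilde\chi(t)^2\phi(\xi)$, with the action $g\phi(\xi)=\tilde\chi(\det g)\phi(g^{-1}\xi)$. Let $S$ be the unit sphere of $k_v^2$.

\emph{Principal series.} For unitary $\chi$ the norm of $\pi_\chi$ is that of $L^2(S)$. Write $\chi(a)=|a|_v^{it}(a/|a|)^p$, with $p\in\{0,1\}$ if $v$ is real, and put $\br\chi=1+|t|+|p|$. A window is given by fixing $p$ and letting $t$ run between two consecutive integers. Its size is the least value of $\br\chi$ on it. For large $\br\chi$, the eigenvalue of $\Omega_v$ has modulus $\asymp\br\chi^2$, and the Plancherel density is $\asymp\br\chi^d$. When $\pi\simeq\pi_\chi\simeq\pi_{\chi^{-1}}$, we fix one of the two parameters for use in \eqref{eq:spec}.

\emph{Complementary series.} The exceptional windows are $\{\chi_0|\cdot|_v^{-\nu}:0\le\nu\le\theta\}$, where $\chi_0^2=1$. For $\nu>0$ the invariant form has the kernel $|\det(\xi,\xi')|_v^{2\nu-1}$ on $S$, which we normalize to have mass one. It weights the $K_v$-types of $L^2(S)$ by factors in $(0,1]$. These factors are continuous in $\nu\in[0,1/2)$.

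\emph{Discrete series.} Let $v$ be real. Put $\xi_0=(1,i)$ and $\phi_n(y)=y[\xi_0]^{-n}$, so that $|\phi_n|=\sH_v^{-n}$. This is a smooth vector of $L^2(X_v)$. It is an eigenvector of the Borel subalgebra fixing $\C\xi_0$, so it generates a copy of $D_n$. Let $\cL_{D_n}$ be $n^{-1/2}$ times the orthogonal projection onto this copy. We take $\{D_n\}$ as a window of size $n$.

\subsection{Test functions}
Fix a nonzero $\eta\ge0$ in $C_c^\infty(X_v)$, supported where $|y[e_1]-1|\le1/10$.

For a principal window containing $\chi_1$, take $F_W=\eta\cdot\overline{\chi_1(y[e_1])}$. Let $\chi\in W$, and let $\xi$ be within $c/\br W$ of $e_1$. The integrand defining $\cL_\chi F_W(\xi)$ then has argument in $[-1,1]$, so $|\cL_\chi F_W(\xi)|\gg1$. These $\xi$ cover a subset of $\mathbb P^1(k_v)$ of measure $\gg\br W^{-d}$. Hence $J_\chi(F_W)\gg\br W^{-d}$.

For an exceptional window take $F_W=\eta$. Then $\cL_\chi\eta(e_1)>0$, so $J_\chi(\eta)>0$. As a sum over $K_v$-types, $J_\chi(\eta)$ is lower semicontinuous in $\nu\in[0,\theta]$. So it is bounded below by a positive constant.

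For $D_n$, multiply $\phi_n/\|\phi_n\|_2$ by a fixed nonnegative cutoff that equals $1$ on $\{\sH_v\le\sqrt2\}$. This set carries at least half of the mass of $|\phi_n|^2$. So $J_{D_n}(F_W)\gg1/n$. Also $\|\phi_n\|_2\asymp n^{-1/4}$.

In all three cases the bounds on $\|F_W\|_2$ and $\|F_W\|_{C^M}$ follow by differentiation. This proves Proposition \ref{prop:local}(1).

\subsection{Upper bounds}
From now on $F$ is supported in $\{\sH_v\le T\}$.

\begin{lem}\label{lem:schur}
Let $0\le\nu\le\max(\theta,1/4)$ and $|\chi|=|\cdot|_v^{-\nu}$. Then
\[
p_\nu(y):=\int_S|y[\xi]|_v^{-1/2-\nu}\,d\xi\ll\sH_v(y)^{-1/2+\nu}\log(2\sH_v(y)),
\]
and $\|\cL_\chi F\|_{L^2(S)}^2\ll T^{2\nu}(\log T)^3\|F\|_2^2$.
\end{lem}

\begin{proof}
Let $\Delta$ be the $d$-th power of the chordal distance on $\mathbb P^1(k_v)$. Then $|y[\xi]|_v=\sH_v\,\Delta(\xi,y^+)\Delta(\xi,y^-)$ and $\Delta(y^+,y^-)=1/\sH_v$. A $\Delta$-ball of radius $t\le1$ has measure $\asymp t$. So
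\[
p_\nu\ll\sH_v^{-1/2-\nu}\int_0^1\big(t\max(t,1/\sH_v)\big)^{-1/2-\nu}\,dt,
\]
which gives the first claim.

By Cauchy--Schwarz,
\[
|\cL_\chi F(\xi)|^2\le\int_{\sH_v\le T}|y[\xi]|_v^{-1/2-\nu}p_\nu\,dy\cdot\int|y[\xi]|_v^{-1/2-\nu}\frac{|F|^2}{p_\nu}\,dy .
\]
By $K_v$-invariance, the first factor does not depend on $\xi\in S$. It therefore equals $\int_{\sH_v\le T}p_\nu^2$, which is $O(T^{2\nu}(\log T)^3)$. Now integrate over $\xi$.
\end{proof}

This proves Theorem \ref{thm:var}(2). Theorem \ref{thm:var}(3) holds because $|\nu^2-1/4-\lambda(i\tau)|\ge3\tau^2/4$ for $|\tau|\ge1$. It remains to prove Theorem \ref{thm:var}(1).

\begin{lem}\label{lem:planch}
We have $\int\br\chi^dJ_\chi(F)\,d\chi\ll(\log T)^3\|F\|_2^2$, where $\chi$ runs over the unitary characters.
\end{lem}

\begin{proof}
Bounded $\chi$ are covered by Lemma \ref{lem:schur}. Let $H_v$ be the diagonal torus of $G_v$. Write $F(gx)=\int_{H_v}f(gh)\,dh$ with $f\in C_c^\infty(G_v)$. The Plancherel formula for $G_v$ gives
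\[
\|F\|_2^2=\int_{H_v}(f^**f)(h)\,dh=\int\sum_e\int_{H_v}\br{\pi(h)\pi(f)^*e,\pi(f)^*e}\,dh\,d\mu_{\rm Pl}(\pi),
\]
where $e$ runs over an orthonormal basis of $\pi$. The interchange is justified because tempered matrix coefficients are bounded by Sobolev norms times the Harish-Chandra function, which is integrable on $H_v$. Each inner integral is nonnegative, as the integral of a positive definite function on an abelian group.

For $\pi=\pi_\chi$, the map $\phi\mapsto\phi(\alpha,1)/\tilde\chi(\alpha)$ identifies $\pi|_{H_v}$ with the regular representation on $L^2(k_v^\times)$. So $\int_{H_v}\br{\pi(h)\phi,\phi}\,dh$ is a fixed multiple of $|\br{\phi,\tilde\chi(x[\cdot])}|^2$. Since $\pi(f)\tilde\chi(x[\cdot])=\cL_\chi F$, the sum over $e$ is a fixed multiple of $J_\chi(F)$. Discard the discrete series and insert the Plancherel density.
\end{proof}

We now bound $\cN^{\rm t}_v(F)^2$ in three ranges.

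\emph{Discrete series.} By Bessel's inequality, the $D_n$ with $n\le Q$ contribute $O((\log Q)^2\|F\|_2^2)$. The operator $\Omega_v$ acts on $D_n$ by $n(n-1)$. So the others contribute $O(Q^{-3}\|\Omega_vF\|_2^2)$, which is $O(Q^{-2}\|F\|_{C^4}^2)$.

\emph{Principal windows with $\br W>Q^2$.} Lemma \ref{lem:schur}, applied to $F$ and $\Omega_v^2F$, gives $J_\chi(F)\ll\br\chi^{-8}T(\log T)^3\|F\|_{C^4}^2$. There are $O(B^d)$ windows of size at most $B$. So this range contributes $O(Q^{-2}\|F\|_{C^4}^2)$.

\emph{Principal windows with $\br W\le Q^2$.} Split $\cL_\chi=\cL_\chi'+\cL_\chi''$, according to whether $|y[\xi]|_v\ge Q^{-30}$ or not. By $K_v$-invariance, for every $\xi\in S$,
\[
|\cL''_\chi F(\xi)|\le Q^{-30/4}\|F\|_\infty\int_{\sH_v\le T}p_{1/4}\ll Q^{-6}\|F\|_\infty .
\]
Put $\chi_t=\chi|\cdot|_v^{it}$. The function $t\mapsto\cL'_{\chi_t}F(\xi)$ is the Fourier transform of a measure supported in $[-30\log Q,\log Q]$. So it is reproduced by convolution with a fixed Schwartz function rescaled to width $1/\log Q$. By Cauchy--Schwarz,
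\[
J_\chi(F)\ll\log Q\,\Big(\int_\R J_{\chi_t}(F)\br t^{-10}\,dt+Q^{-12}\|F\|_\infty^2\Big).
\]
Take the supremum over each window, sum, and apply Lemma \ref{lem:planch}. This range contributes $O((\log Q)^6\|F\|_2^2+Q^{-2}\|F\|_\infty^2)$.

This completes the proof of Proposition \ref{prop:local}. \qed

\section{Optimality of the exponent}\label{app:opt}

We prove Theorem \ref{thm:opt}. Throughout, $\Ht=\sH$. On $K$-invariant functions, $\Omega_v$ is $d_v^{-2}$ times the Laplacian of the hyperbolic space $\mathbb H_v=K_v\backslash G_v$. It is self-adjoint and nonpositive on $L^2(K\backslash Y)$.

\subsection{A cusp form with nonzero period}
To show that $\mathcal A_x\ne\emptyset$, it suffices to find a $K$-invariant cuspidal $\psi\in C_c^\infty(Y)$ with $\int\psi\,d\rmm_{[H]}\ne0$. Indeed, then $\cR\psi(x)\ne0$, and the expansion of $\psi$ in cuspidal eigenfunctions converges in every norm $\cS_M$.

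For this purpose we may enlarge $\Gamma$. So assume that $\Gamma=\PGL_2(k)\cap K_f$, with $K_f$ compact and open in the finite adelic group. Then $K\backslash Y$ is open and closed in
\[
Y_{\mathbb A}=KK_f\backslash\PGL_2(\mathbb A_k)/\PGL_2(k).
\]
The noncuspidal spectrum of $Y_{\mathbb A}$ consists of quotients of representations induced from Hecke characters $\chi$. These have $\chi_v=|\cdot|_v^{\pm\nu_v}$, and their conductors divide a fixed ideal $\mathfrak n$.

Choose a prime element $p\equiv1\bmod\mathfrak n$ such that $K_f\supset\PGL_2(\mathcal O_p)$. Put $\ell_v=\log|p|_v$, and number the places so that $\ell_1>0$. On these representations the normalized Hecke operator $T_p$ acts by
\[
\chi_p(p)+\chi_p(p)^{-1}=2\cosh\Big(\sum_v\pm\ell_v\nu_v\Big).
\]
As in \cite{LV}, the noncuspidal spectrum is therefore killed by
\[
\aleph=\prod_{\epsilon\in\{\pm1\}^r,\ \epsilon_1=1}\Big(T_p-2\cosh\sum_v\epsilon_v\ell_v\nu_v\Big).
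\]

This expression is even in each $\nu_v$. So it is a linear combination of the operators $T_p^j\prod_v\cosh(n_v\ell_v\nu_v)$ with $0\le n_v\le2^{r-1}$. Here $\cosh(\ell\nu_v)=\cos(\ell\sqrt{-\Omega_v-1/4})$ is a wave propagator. The only term with $n_1=2^{r-1}$ is $\pm2\cosh(2^{r-1}\ell_1\nu_1)$. By finite propagation speed, $\aleph$ maps $C_c^\infty(Y_{\mathbb A})$ to cuspidal functions of compact support. It is symmetric, so we need only show that the distribution $\aleph\,\rmm_{[H]}$ is nonzero.

On $\prod\mathbb H_v$, each $T_p^j\rmm_{[H]}$ is a locally finite positive combination of products of arclength measures $\delta_{\mathfrak g}$ on geodesics $\mathfrak g$. Pair $\aleph\,\rmm_{[H]}$ with a nonnegative bump function in the variables $v\ne1$. We obtain a locally finite combination of distributions $\cosh(n_1\ell_1\nu_1)\delta_{\mathfrak g}$ on $\mathbb H_1$. The coefficients with $n_1=2^{r-1}$ all have the same sign. For a suitable bump function, one of them is nonzero.

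By propagation of singularities, the singular support of $\cosh(\ell\nu_1)\delta_{\mathfrak g}$ is the set of points at distance $\ell/d_1$ from $\mathfrak g$. For $\ell>0$ this is an analytic hypersurface, and any open piece of it determines $(\mathfrak g,\ell)$. So the singularities with $n_1=2^{r-1}$ cannot cancel. Hence $\aleph\,\rmm_{[H]}\ne0$.

\subsection{The upper bound}
The functions $F_{\bj,s}$ are now $K$-invariant. So in \eqref{eq:spec} we may restrict $\Sigma$ to the representations with a $K$-fixed vector. The continuous spectrum is spanned by unitary Eisenstein series \cite{Langlands}, and is tempered. Thus the nontempered part of $\Sigma$ is atomic.

Let $\pi$ be such an atom. Some $K$-fixed $\phi$ of type $\pi$ has $\cR\phi$ equal to a nonzero multiple of $\prod_v\int_S|y[\xi]|_v^{-1/2-\nu_v}d\xi$. At $y=x$ each factor is a nonzero beta integral. So $\phi\in\mathcal A_x$, and $\re\nu_v\le\theta_x$ for all $v$. The proof of Theorem \ref{thm:mean} therefore applies with $\theta_x$ in place of $\theta$.

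\subsection{The lower bound}
Let $0<\sigma_0<1/2+\theta_x$. Suppose that $\int\varphi E_T=O_\varphi(T^{\sigma_0})$ for all $\varphi\in C_c^\infty(K\backslash Y)$. Choose $\phi\in\mathcal A_x$ and a place $v_0$ such that $s_0=1/2+\nu_{v_0}$ has real part greater than $\sigma_0$.

For $\sigma>1$ we have
\[
Z_0(s)+Z_1(s)=s\int_1^\infty N_T\,T^{-s-1}\,dT .
\]
The local factors in Appendix \ref{app:main} are now $\int(1+|\alpha|^2)^{-d_vs/2}d\alpha$. They equal $\sqrt\pi\,\Gamma(\frac{s-1}2)/\Gamma(\frac s2)$ or $\pi/(s-1)$. So $Z_1$ is holomorphic for $\sigma>0$, $s\ne1$. Consequently $\int\varphi Z_0(s)$ continues holomorphically to $\sigma>\sigma_0$, $s\ne1$, for every such $\varphi$.

As a function on $\mathbb H_v$, we have $\sH_v=\cosh^{d_v}\varrho$, where $\varrho$ is the distance to a geodesic. The radial Laplacian is $\partial_\varrho^2+(\tanh\varrho+(d_v-1)\coth\varrho)\partial_\varrho$. It follows that
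\begin{equation}\label{eq:rec}
(\Omega_v-\lambda(s))\,\sH_v^{-s}=-s^2\,\sH_v^{-s-2/d_v}.
\end{equation}
Define $Z^\sharp(s)=\cP(\prod\sH_v^{-s-2/d_v})$ by a dyadic series, as for $Z_0$. It is $L^2$-valued and holomorphic for $\sigma>0$. By \eqref{eq:rec}, for $\sigma>1$,
\[
\int_Y Z_0(s)\prod_{v\ne v_0}(\Omega_v-\lambda(s))\varphi=(-s^2)^r\int_Y\varphi\,(\Omega_{v_0}-\lambda(s))^{-1}Z^\sharp(s).
\]
This identity persists for $\sigma>\max(\sigma_0,1/2)$ and $s\notin(1/2,1]$. Its left side is holomorphic near $s_0$.

Let $s\to s_0$ within this region along $\lambda(s)=\lambda(s_0)+i\epsilon$, with $\epsilon\downarrow0$. The operators $-i\epsilon(\Omega_{v_0}-\lambda(s))^{-1}$ have norm at most one. They converge strongly to the projection $\Pi$ onto the $\lambda(s_0)$-eigenspace. So $\int\varphi\,\Pi Z^\sharp(s_0)=0$ for all $\varphi$. Hence $\Pi Z^\sharp(s_0)=0$, and in particular $\int\phi\,Z^\sharp(s_0)=0$.

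In other words,
\[
\int_X\cR\phi\cdot\prod_v\sH_v^{-s_0-2n/d_v}=0
\]
for $n=1$. By Theorem \ref{thm:equi}, $\cR\phi$ and its derivatives are bounded. It is also a joint eigenfunction of the $\Omega_v$. So \eqref{eq:rec} and integration by parts give the same identity for all $n\ge1$.

As $n\to\infty$, the normalized weights $\prod\sH_v^{-2n/d_v}$ concentrate on $\{\sH=1\}=Kx$. Therefore $\cR\phi(x)=0$, which contradicts $\phi\in\mathcal A_x$. \qed

\end{document}
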